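\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\link}{\operatorname{link}}

\title{On Hamiltonicity of Simple Polytopes with Small $g$-Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnette's conjecture, in its higher-dimensional form, asserts that every simple $d$-polytope with
$d\ge 4$ has a Hamiltonian graph. The paper proves it whenever the dual polytope satisfies
$g_k\le\binom{\lfloor\gamma d\rfloor+k}{k}$ for at least one $1\le k\le\gamma d$, where $\gamma>0$ is an
absolute constant. This settles the conjecture for simple polytopes with at most
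$2^{\lfloor\gamma d\rfloor}$ vertices, and for the duals of $k$-stacked polytopes, of any size, once $d$
exceeds a constant multiple of $k$. The main step is a lower bound on the toughness of the facet graph of
a homology sphere in terms of its $g$-numbers; Hamiltonicity then follows from the recent proof of
Chv\'atal's toughness conjecture. The results extend to connected sums and to triangulated manifolds.
\end{abstract}

\section{Introduction}

The search for Hamilton cycles in the graphs of simple polytopes goes back to Tait's attack on the Four
Colour Problem, which ended with Tutte's non-Hamiltonian simple $3$-polytope~\cite{tutte}. Barnette
conjectured that no such example exists in dimension $4$; see~\cite{grunbaum}. The conjecture is open, and
so is its higher-dimensional form, which asserts that all simple $d$-polytopes with $d\ge4$ are
Hamiltonian~\cite[Conjecture~1.11]{pv}. It has been confirmed for explicitly described families, such as
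the duals of cyclic polytopes~\cite{klee}, the iterated vertex truncations of a simplex (see,
e.g.,~\cite{pv}), the prisms over simple $3$-polytopes~\cite{rb,paulraja}, and products of many factors of
bounded size~\cite{geisler}. Without simplicity the statement fails badly~\cite{mm}, even for highly
connected simplicial polytopes~\cite{pv}.

Here we give a sufficient condition for Hamiltonicity that depends on the face numbers alone. It is
convenient to dualize, and to view the graph of a simple polytope $P$ as the facet graph of the simplicial
polytope $P^*$. The numbers $g_k(P^*)$ are the standard measure of the complexity of $P^*$. They vanish for
the simplex, and they equal $\binom dk-\binom d{k-1}$ when $P$ is the cube. We show that there is an
absolute constant $\gamma>0$ such that, with $m=\lfloor\gamma d\rfloor$,
\[
g_k(P^*)\le\binom{m+k}{k}\ \text{ for some } 1\le k\le m
\qquad\Longrightarrow\qquad P\text{ is Hamiltonian.}
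\]
The hypothesis holds when $P$ has at most $d+m$ facets, when $P$ has at most $2^m$ vertices, and when $P^*$
is $k$-stacked with $k<m$. In the last case the size of $P$ is unrestricted.

What we actually bound is the toughness of the graph. The closest earlier result is due to Newman and
Rabinovich~\cite{nr}, who proved that the facet graph of a minimal simplicial cycle is $1$-tough. The cube
shows that in general nothing more can be said. We prove that under the above hypothesis the graph is
$t$-tough, with $t$ as large as desired when $\gamma$ is small. It then remains to apply Chv\'atal's
toughness conjecture~\cite{chvatal}, whose proof appears in the recent preprint~\cite{toughproof}. Our
statements about Hamilton cycles use that theorem as a black box; those about toughness do not depend on it.
We stress that the full conjecture of Barnette is not settled here. The constant $\gamma$ is small, so
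nothing is obtained in dimension $4$, and polytopes resembling the cube are not covered.

The argument is organized as follows. We first prepare three tools. One fills a small cycle with a bounded
number of simplices. Another concerns \emph{exchange graphs}, certain bipartite graphs on $d$-sets, and shows
that in a dense one every small subset of a member is shared by exponentially many members. The third
bounds the size of a family of facets of a sphere by the number of its small faces and by the $g$-numbers.

In Section~\ref{sec:main} we show that a separator leaving many components produces a dense exchange graph,
whereas small $g$-numbers forbid one. This gives the bound on toughness and its consequences for polytopes.
In Section~\ref{sec:ext} the hypothesis is localized: it is enough to impose it on the connected summands of
the links of one sufficiently large dimension.

\section{Preliminaries}

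\subsection{Complexes and Their Face Numbers}

All complexes are finite and simplicial. A \emph{$d$-set} is a set of $d$ elements, and the \emph{ridges} of
a $d$-set are its subsets of size $d-1$. We write $\sigma-i+w$ for $(\sigma\setminus\{i\})\cup\{w\}$. The
facets of a pure $(d-1)$-dimensional complex $\Delta$ are $d$-sets, and the \emph{link} of a face $\lambda$ is
$\link\lambda=\{\sigma\setminus\lambda:\lambda\subseteq\sigma\in\Delta\}$.

\medskip\noindent{\bf Cycles:~~}
Chains are taken over $\F_2$, and are identified with their supports. Thus, the \emph{boundary} $\partial C$
of a family $C$ of $d$-sets consists of the $(d-1)$-sets that lie in an odd number of members of $C$. A family
with empty boundary is a \emph{cycle}. Every boundary is a cycle.

\medskip\noindent{\bf Spheres and $g$-numbers:~~}
By a \emph{$(d-1)$-sphere} we mean a homology sphere over $\F_2$: a pure $(d-1)$-dimensional complex in which
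the link of every face $\lambda$, including $\lambda=\emptyset$, has the $\F_2$-homology of a sphere of
dimension $d-1-|\lambda|$. The boundary of a simplicial $d$-polytope is an example. Let $f_{i-1}$ be the number
of faces with $i$ elements. The $h$-numbers are defined by $\sum_i h_iz^{d-i}=\sum_i f_{i-1}(z-1)^{d-i}$. For a
sphere they are nonnegative, and their sum is the number of facets. The $g$-numbers are $g_0=1$ and
$g_i=h_i-h_{i-1}$ for $1\le i\le d/2$. We set $g_i=0$ for $i>d/2$.

\medskip\noindent{\bf Face rings:~~}
The \emph{face ring} $\K[\Delta]$ is the polynomial ring over a field $\K$ with a variable for each vertex,
modulo the monomials whose support is not a face. We need the following form of the $g$-theorem. It is due to
Stanley~\cite{stanley80} for polytopes; for spheres see Adiprasito~\cite{adiprasito}, Papadakis and
Petrotou~\cite{pp}, and Karu and Xiao~\cite{kx}.

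\begin{theorem}\label{th:g}
For every $(d-1)$-sphere $\Delta$ there exist a field $\K$, a linear system of parameters
$\Theta=(\theta_1,\dots,\theta_d)$ of $\K[\Delta]$, and a linear form $\omega$, such that
$\dim\bigl(\K[\Delta]/(\Theta,\omega)\bigr)_i=g_i(\Delta)$ for all $i\ge0$.
\end{theorem}

We also use two standard facts from~\cite{stanleybook}. First, $\K[\Delta]/(\Theta)$ is spanned by the squarefree
monomials of the faces of $\Delta$. Second, Macaulay's bound on the growth of Hilbert functions, applied to the
ring in Theorem~\ref{th:g}, gives for all integers $k\ge1$ and $m\ge0$
\begin{equation}\label{eq:mac}
g_k\le\binom{m+k}{k}\qquad\Longrightarrow\qquad g_i\le\binom{m+i}{i}\ \text{ for all } i\ge k.
\end{equation}

\begin{definition}
Let $m$ be an integer with $1\le m\le d/2$. A $(d-1)$-sphere is \emph{$m$-small} if $g_k\le\binom{m+k}{k}$ for some
$1\le k\le m$.
\end{definition}

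\subsection{Facet Graphs and Toughness}

The vertices of the \emph{facet graph} $G(\Delta)$ of a pure complex $\Delta$ are its facets, and two facets are
adjacent when they share a ridge. We call $\Delta$ a \emph{pseudomanifold} if $G(\Delta)$ is connected and each
ridge of a facet lies in exactly two facets. Spheres of positive dimension are pseudomanifolds. In a
pseudomanifold, the boundary of a set $A$ of facets corresponds to the set of edges of $G(\Delta)$ leaving $A$.
Hence, the only nonempty set of facets that is a cycle is the set of all facets.

A graph $G$ is \emph{$t$-tough} if $|S|\ge tr$ for every vertex set $S$ such that $G-S$ has $r\ge2$ components.

\begin{theorem}[\cite{toughproof}]\label{th:chvatal}
There is a positive integer $t_0$ such that every $t_0$-tough graph on at least three vertices is Hamiltonian.
\end{theorem}

\section{Tools}

We begin with the structure of cycles that are only a few times larger than the boundary of a simplex. The
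statement is in the spirit of the description of low-weight words in Reed--Muller codes~\cite{kt}. Note that
the simplices in the filling are arbitrary $d$-sets; they need not belong to any given complex.

\begin{lemma}\label{lm:fill}
Let $q\ge1$ and $d\ge 8q+1$. Let $Z$ be a cycle consisting of at most $qd$ sets of size $d-1$. Then
$Z=\partial C$ for a family $C$ of at most $2q$ sets of size $d$.
\end{lemma}

\begin{proof}
It suffices to show that if $Z\neq\emptyset$, then some $d$-set has at least $3d/4$ of its ridges in $Z$.
Adding the boundary of that set reduces $|Z|$ by at least $d/2$, so at most $2q$ such steps lead to the empty cycle.

Fix $\rho\in Z$. For $w\notin\rho$ let $I_w=\{i\in\rho:\rho-i+w\in Z\}$, and let $a=\max_w|I_w|$. Since $Z$ is a
cycle, for each $i\in\rho$ there is $w_i\notin\rho$ with $\rho_i=\rho-i+w_i\in Z$.

Consider an ordered pair $(i,i')$ with $i\in\rho$ and $i'\in\rho\setminus I_{w_i}$; in particular, $i'\ne i$. The
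set $\rho_i-i'$ lies in a second member $\rho_i-i'+z$ of $Z$, where $z\notin\rho_i$. Here $z\ne i$, because
$\rho-i'+w_i\notin Z$. Hence, this member meets $\rho$ precisely in $\rho\setminus\{i,i'\}$, and so it arises from
at most two ordered pairs. There are at least $(d-1)(d-1-a)$ ordered pairs, and therefore
\[
d-1-a\ \le\ \frac{2|Z|}{d-1}\ \le\ \frac{2qd}{d-1}\ \le\ \frac d4 .
\]
For $w$ with $|I_w|=a$, the set $\rho+w$ has $a+1\ge3d/4$ ridges in $Z$.
\end{proof}

\noindent{\bf Exchange Graphs}

\noindent
The next definition isolates the feature of the cube that will be found in every facet graph of low toughness.

\begin{definition}
An \emph{exchange graph} is a nonempty finite bipartite graph whose sides $X,Y$ are disjoint families of
$d$-sets, such that adjacent sets share a ridge and the following hold.
\begin{itemize}
\item[(E1)] For each $u\in X\cup Y$, the singletons $u\setminus v$, over all neighbours $v$ of $u$, are distinct.
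\item[(E2)] For each $x\in X$, the singletons $y\setminus x$, over all neighbours $y$ of $x$, are distinct.
\end{itemize}
Its \emph{density} is the number of edges divided by the number of vertices. A complex \emph{supports} the
exchange graph if all members of $X$ are among its facets.
\end{definition}

In words, different steps from the same set lose different elements, and when that set is in $X$ they also gain
different elements. Both conditions pass to subgraphs.

\begin{lemma}\label{lm:growth}
Let $L\ge1$ be an integer, and consider an exchange graph of minimum degree at least $8L$. If a set $T$ with
$|T|\le L$ lies in some member of $X$, then it lies in at least $2^L$ members of $X$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$ containing $T$. We construct walks $x_0,y_1,x_1,\dots,y_L,x_L$ together with elements
$w_1,\dots,w_L\notin x_0$, so that $x_\ell$ contains $T_\ell=T\cup\{w_1,\dots,w_\ell\}$ for every $\ell$. Observe that
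$|T_\ell|\le2L$, and that $|x_0\setminus x_\ell|=|x_\ell\setminus x_0|\le2\ell\le2L$.

Suppose that $x_\ell$ has been reached, where $\ell<L$. By (E1), at most $2L$ steps from $x_\ell$ lose an element
of $T_\ell$. By (E2), at most $|x_0\setminus x_\ell|\le2L$ steps gain an element of $x_0$. Take any of the remaining
steps, of which there are at least $4L$. Call its endpoint $y_{\ell+1}$, and the gained element $w_{\ell+1}$. By
(E2), different choices give different elements $w_{\ell+1}$. Now $y_{\ell+1}\supseteq T_{\ell+1}$, and by (E1) at
most $2L$ steps from $y_{\ell+1}$ lose an element of $T_{\ell+1}$. Fix one of the other steps, and call its endpoint
$x_{\ell+1}$.

This yields at least $(4L)^L$ distinct sequences $(w_1,\dots,w_L)$. All entries of a sequence lie in
$x_L\setminus x_0$, so each set occurs as $x_L$ for at most $(2L)^L$ sequences. Thus, there are at least $2^L$
different sets $x_L$, and each of them contains $T$.
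\end{proof}

\noindent{\bf Families of Facets in a Sphere}

\noindent
The last tool restricts Theorem~\ref{th:g} to a subcomplex, an idea that goes back to Kalai~\cite{kalai}.

\begin{lemma}\label{lm:count}
Let $X$ be a nonempty set of facets of a $(d-1)$-sphere $\Delta$, and let $m\ge0$ be an integer. Let $N_m$ be the
number of sets of size at most $m$ that lie in a member of $X$. Then
\[
|X|\ \le\ (d+1)\Bigl(N_m+\sum_{i>m}g_i(\Delta)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $K$ be the complex generated by $X$, and take $\K,\Theta,\omega$ from Theorem~\ref{th:g}. The ring
$B=\K[K]/(\Theta)$ is a quotient of $\K[\Delta]/(\Theta)$, so it is spanned by the squarefree monomials of the faces
of $K$. Writing $b_i=\dim B_i$, we get $b_i\le N_m$ for $i\le m$, and $b_i=0$ for $i>d$. Likewise, $B/\omega B$ is a
quotient of $\K[\Delta]/(\Theta,\omega)$, whence $b_i\le b_{i-1}+g_i(\Delta)$. Thus, each $b_i$ is at most
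$N_m+\sum_{l>m}g_l(\Delta)$.

It remains to see that $|X|\le\sum_{i=0}^db_i$. A homogeneous basis of $B$ lifts to a generating set of $\K[K]$ as a
module over $\K[\Theta]$. Therefore, $\dim\K[K]_n\le\binom{n+d-1}{d-1}\sum_ib_i$. On the other hand, each member
of $X$ is the support of $\binom{n-1}{d-1}$ monomials of degree $n$, so $\dim\K[K]_n\ge|X|\binom{n-1}{d-1}$.
Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Separators of Facet Graphs}

We first turn a separator into an exchange graph. The starting point is the observation of Newman and
Rabinovich~\cite{nr} that the boundaries of the components are disjoint cycles on the deleted facets, none of
which bounds a set of deleted facets.

\begin{theorem}\label{th:sep}
Let $t\ge1$ be an integer, and let $\Delta$ be a $(d-1)$-dimensional pseudomanifold with $d\ge16t+1$. If
$G(\Delta)$ is not $t$-tough, then $\Delta$ supports an exchange graph of density at least $d/(32t^2)$.
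\end{theorem}

\begin{proof}
Let $S$ be a set of facets such that $G(\Delta)-S$ has $r\ge2$ components and $|S|<tr$. For a component $A$, let
$Z_A=\partial A$. Each ridge in $Z_A$ lies in one facet of $A$ and in one facet of $S$. Hence, the cycles $Z_A$ are
pairwise disjoint, and $\sum_A|Z_A|\le d|S|<tdr$. Call $A$ \emph{light} if $|Z_A|\le2td$. More than $r/2$
components are light.

\emph{Step 1: representing a light component by a single $d$-set.}
Let $A$ be light. Lemma~\ref{lm:fill}, with $q=2t$, gives a family $C_A$ of at most $4t$ sets with
$\partial C_A=Z_A$. It cannot be that $C_A\subseteq S$, since then $A\cup C_A$ would be a nonempty cycle of facets
that misses another component. Choose $y_A\in C_A\setminus S$; it need not be a face of $\Delta$.

Call a ridge of $y_A$ \emph{exceptional for $A$} if it does not belong to $Z_A$. Such a ridge lies in another
member of $C_A$, and two distinct $d$-sets share at most one ridge. Thus, at most $4t-1$ ridges are exceptional
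for $A$. Since the cycles are disjoint,
\begin{equation}\label{eq:exc}
\text{if $A\ne A'$, then each common ridge of $y_A$ and $y_{A'}$ is exceptional for $A$ or for $A'$.}
\end{equation}
As $d>2(4t-1)$, it follows that the sets $y_A$ are distinct. Let $Y$ be the family of these sets, and let $X=S$.
Then $X\cap Y=\emptyset$, and $|X|<tr<2t|Y|$.

\emph{Step 2: the edges.}
For each light $A$ and each ridge $\rho$ of $y_A$ that belongs to $Z_A$, join $y_A$ to the unique facet $x\in S$
containing $\rho$. Then $x\cap y_A=\rho$. Moreover, $\rho$ determines both $A$ and $x$, so different edges
correspond to different ridges. This gives (E1). Each member of $Y$ has degree at least $d-4t\ge3d/4$.

\emph{Step 3: enforcing} (E2).
Group the edges at each $x\in X$ according to the gained element. Suppose that the edges from $x$ to
$y_1,\dots,y_p$ all gain $w$. The sets $y_1,\dots,y_p$ are distinct $d$-subsets of the $(d+1)$-set $x+w$, so their
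pairwise intersections are $\binom p2$ distinct ridges. By~\eqref{eq:exc}, $\binom p2\le p(4t-1)$, and hence
$p<8t$. Keep one edge from each group. The result is an exchange graph with at least $3d|Y|/(32t)$ edges and at
most $3t|Y|$ vertices, as required.
\end{proof}

\subsection{Toughness of Spheres}

Next, we show that small $g$-numbers leave no room for a dense exchange graph. For $1\le m\le d/2$, put
\[
\mu(d,m)\ =\ m\log_2(ed/m),
\]
where $e$ is the base of the natural logarithm. This quantity increases with $m$, so
$\mu(d,m)\ge\log_2(ed)>2$.

\begin{lemma}\label{lm:sparse}
Every exchange graph supported by an $m$-small $(d-1)$-sphere has density less than $28\,\mu(d,m)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(d,m)$, $Q=2^\mu=(ed/m)^m$ and $L=\lfloor3\mu\rfloor+1$. Then
\[
\sum_{i\le m}\binom di\le Q,\qquad d+1\le Q,\qquad m\le L,\qquad 8L\le24\mu+8\le28\mu .
\]
Suppose that the density is at least $28\mu$. Repeatedly delete a vertex of degree less than $8L$. Since there are
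at least $8L$ edges per vertex, this cannot exhaust the graph. We are left with an exchange graph of minimum degree
at least $8L$; let $X$ be its side consisting of facets.

Lemma~\ref{lm:growth} with $T=\emptyset$ gives $|X|\ge2^L$. Counting the pairs $T\subseteq x$ with $x\in X$ and
$|T|\le m$, the same lemma gives $N_m\le|X|\,Q\,2^{-L}$. By~\eqref{eq:mac}, for $m<i\le d/2$ we have
$g_i\le\binom{m+i}{m}\le\binom dm\le Q$. Lemma~\ref{lm:count} now yields
\[
|X|\ \le\ (d+1)\bigl(|X|\,Q\,2^{-L}+dQ\bigr)\ \le\ (d+1)^2\,Q\,2^{-L}|X|\ \le\ 2^{3\mu-L}|X| .
\]
This is impossible, since $L>3\mu$.
\end{proof}

\begin{theorem}\label{th:tough}
Let $\Delta$ be an $m$-small $(d-1)$-sphere, and let $t\ge1$ be an integer such that
\[
d\ \ge\ 1000\,t^2\,m\log_2(ed/m).
\]
Then $G(\Delta)$ is $t$-tough.
\end{theorem}

\begin{proof}
The hypothesis implies $d\ge16t+1$. If $G(\Delta)$ is not $t$-tough, then by Theorem~\ref{th:sep} the sphere supports
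an exchange graph of density at least $d/(32t^2)\ge31\,\mu(d,m)$. This contradicts Lemma~\ref{lm:sparse}.
\end{proof}

For fixed $t$, the theorem asks for $d$ to be a constant multiple of $m$, and this order is necessary. Indeed,
take the product of $m\ge2$ simplices, each of dimension $s\ge2$. Here $d=sm$, and the dual sphere is $m$-small,
since $g_1=m-1$. The vertices of the product are the words in $\mathbb Z_{s+1}^m$, adjacent when they differ in one
coordinate. The words with zero sum form an independent set containing a $1/(s+1)$ fraction of all vertices.
Deleting its complement shows that the graph is not $t$-tough for any $t>d/m$.

The factor $t^2$ is necessary as well. Let $d\ge4$, and truncate $r=\lceil\sqrt{2d}\,\rceil$ vertices of a
$d$-simplex. The dual sphere is stacked, so $g_2=0$ and it is $2$-small. In the graph, each truncated vertex has
become a $d$-clique, and any two of these cliques are joined by one edge. Delete one end of each such edge, along
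with the $d+1-r$ original vertices. This leaves $r$ components, and $\bigl(\binom r2+d+1-r\bigr)/r\le\sqrt{2d}$.
Thus, for fixed $m\ge2$, the toughness $\Omega(\sqrt{d/\log d})$ given by Theorem~\ref{th:tough} is optimal up to a
factor $O(\sqrt{\log d})$.

\subsection{Hamiltonicity of Simple Polytopes}

Let $t_0$ be as in Theorem~\ref{th:chvatal}, and fix $0<\gamma\le1/2$ such that
$1000\,t_0^2\,\gamma\log_2(e/\gamma)\le1$. The function $z\log_2(e/z)$ increases on $(0,1]$, and therefore
\begin{equation}\label{eq:gamma}
1\le m\le\gamma d\qquad\Longrightarrow\qquad d\ge1000\,t_0^2\,\mu(d,m).
\end{equation}

\begin{theorem}\label{th:ham}
If $1\le m\le\gamma d$, then the facet graph of every $m$-small $(d-1)$-sphere is Hamiltonian.
\end{theorem}

\begin{proof}
The graph has at least $d+1\ge3$ vertices. By~\eqref{eq:gamma} and Theorem~\ref{th:tough} it is $t_0$-tough, so
Theorem~\ref{th:chvatal} applies.
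\end{proof}

A simplicial $d$-polytope is \emph{$k$-stacked} if it has a triangulation with no interior faces of dimension
less than $d-k$. For $k+1\le d/2$ this implies $g_{k+1}=0$~\cite{mw}, and is in fact equivalent to it~\cite{mn}.

\begin{corollary}\label{cor:poly}
Let $P$ be a simple $d$-polytope, and suppose that $m=\lfloor\gamma d\rfloor\ge1$. The graph of $P$ is Hamiltonian in
each of the following cases:
\begin{itemize}
\item[\rm(a)] $P$ has at most $\binom{2m}{m}$ vertices, which includes the case of at most $2^m$ vertices;
\item[\rm(b)] $P^*$ is $k$-stacked for some $k<m$;
\item[\rm(c)] $P$ has at most $d+m+2$ facets.
\end{itemize}
\end{corollary}

\begin{proof}
The graph of $P$ is the facet graph of the boundary of $P^*$, and in each case this sphere is $m$-small. In (a),
$g_m\le h_m\le\sum_ih_i\le\binom{2m}m$. In (b), $g_{k+1}=0$. In (c), $g_1=f_0(P^*)-d-1\le m+1$.
\end{proof}

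\begin{remark}
Case (c) also has a short direct proof. If $P$ has $d+p$ facets, then the neighbourhood of each vertex is a union
of at most $p$ cliques. The graph is $d$-connected by Balinski's theorem~\cite{balinski}, so the count used by
Matthews and Sumner~\cite{ms} for claw-free graphs shows that it is $(d/p)$-tough. This argument does not apply to
(a) or (b), where the $d$ neighbours of a vertex can be pairwise nonadjacent.
\end{remark}

\section{Extensions to Links and Connected Sums}\label{sec:ext}

Theorem~\ref{th:sep} holds for all pseudomanifolds, and the exchange graph it produces can be moved into a smaller
piece of the complex. We use this to weaken the hypothesis of Theorem~\ref{th:ham}.

\subsection{Localizing an Exchange Graph}

\begin{lemma}\label{lm:link}
Suppose that a pure $(d-1)$-dimensional complex supports an exchange graph of density $\delta>0$, and let
$1\le j\le d$. Then the link of some face with $d-j$ elements supports an exchange graph of density at least
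$\delta j/d$.
\end{lemma}

\begin{proof}
For a $(d-j)$-set $\lambda$, take the subgraph induced by the sets containing $\lambda$, and remove $\lambda$ from each
of them. If nonempty, the result is an exchange graph on $j$-sets. Each vertex of the original graph appears in
$\binom{d}{d-j}$ of these subgraphs, and each edge appears in $\binom{d-1}{d-j}=\frac jd\binom d{d-j}$ of them. Hence,
one of them has density at least $\delta j/d$. It has an edge, so the corresponding $\lambda$ lies in a facet, and
$\link\lambda$ supports it.
\end{proof}

Let $\Delta'$ and $\Delta''$ be spheres of the same dimension whose vertex sets intersect precisely in a common
facet. Their \emph{connected sum} $\Delta'\#\Delta''$ is generated by all the other facets of both. We say that
$\Delta$ is a connected sum of $\Delta_1,\dots,\Delta_n$ if $\Delta=(\cdots(\Delta_1\#\Delta_2)\cdots)\#\Delta_n$,
where $n=1$ is allowed. The numbers $g_k$ with $k\ge2$ add up under this operation, so a connected sum of $m$-small
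spheres need not be $m$-small.

\begin{lemma}\label{lm:sum}
If a connected sum $\Delta$ of $\Delta_1,\dots,\Delta_n$ supports an exchange graph of density $\delta>1$, then some
$\Delta_i$ supports an exchange graph of density at least $\delta-1$.
\end{lemma}

\begin{proof}
Define the \emph{level} of a vertex of $\Delta$ as the least $i$ such that it belongs to $\Delta_i$. Any other element
has level $0$. The level of a set is the largest level of its elements. A facet of $\Delta$ that comes from $\Delta_i$
has level $i$: for $i\ge2$ it differs from the facet along which $\Delta_i$ was attached, and so it contains a new vertex.

Suppose that $u$ and $v$ are adjacent in the exchange graph, and that $u$ has the larger level. Then $u$ has a unique
element of largest level, and the step from $u$ to $v$ loses it. By (E1), each $u$ has at most one such neighbour $v$.
Therefore, deleting all edges between sets of different levels lowers the density by at most $1$. Some component of the
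remaining graph has density at least $\delta-1$. All its sets have the same level $i$, so it is supported by $\Delta_i$.
\end{proof}

\subsection{A Local Condition for Hamiltonicity}

\begin{theorem}\label{th:local}
Let $\Delta$ be a $(d-1)$-dimensional pseudomanifold, and let $m,j$ be positive integers with $2m\le j\le d$. Suppose
that the link of every face with $d-j$ elements is a connected sum of $m$-small $(j-1)$-spheres. Then $G(\Delta)$ is
$t$-tough for every integer $t\ge1$ with $j\ge1000\,t^2\mu(j,m)$. In particular, if $m\le\gamma j$, then $G(\Delta)$
is Hamiltonian.
\end{theorem}

\begin{proof}
Note that $d\ge j\ge16t+1$. Suppose that $G(\Delta)$ is not $t$-tough, and apply Theorem~\ref{th:sep},
Lemma~\ref{lm:link} and Lemma~\ref{lm:sum} in turn. We obtain an $m$-small $(j-1)$-sphere supporting an exchange graph
of density at least
\[
\frac{j}{32t^2}-1\ \ge\ 31\,\mu(j,m)-1\ \ge\ 28\,\mu(j,m),
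\]
contrary to Lemma~\ref{lm:sparse}. The last assertion follows from~\eqref{eq:gamma}, with $j$ in place of $d$, and
Theorem~\ref{th:chvatal}.
\end{proof}

With $j=d$, the theorem covers connected sums of any number of the spheres arising in Corollary~\ref{cor:poly}. With
$j=d-1$, it covers all connected closed triangulated $(d-1)$-manifolds whose vertex links have $g_k=0$ for some
$1\le k\le\gamma(d-1)$.

Finally, for a simple polytope $P$, the links in Theorem~\ref{th:local} are the boundaries of the duals of its
$j$-faces. We obtain a necessary condition on any counterexample to Barnette's conjecture.

\begin{corollary}
Let $P$ be a non-Hamiltonian simple $d$-polytope. Then, for every integer $j$ with $1/\gamma\le j\le d$, some $j$-face
$F$ of $P$ satisfies
\[
g_k(F^*)\ >\ \binom{\lfloor\gamma j\rfloor+k}{k}\qquad\text{for all } 1\le k\le\gamma j .
\]
\end{corollary}

\end{document}
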